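\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of single-point gradient blow-up]{A short proof of single-point gradient blow-up for the diffusive Hamilton--Jacobi equation in domains with non-constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esteve proved that, for $p>2$, the Dirichlet problem for $u_t-\Delta u=|\nabla u|^p$ has solutions whose gradient blows up at exactly one boundary point, in a class of planar domains that includes the ellipses. We give a short proof of his results. It replaces the two nonlinear auxiliary functions of the original argument by the linear inequality $-u_s\ge cu$, where $s$ is the coordinate along the boundary. This inequality gains only a constant factor. That is enough, because one explicit barrier shows that the upper bound for $u$ and the threshold for blow-up involve the same constant.
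\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and first results}

Let $p>2$ and let $\Omega\subset\R^2$ be a smooth bounded domain. We study the problem
\begin{equation}\label{HJ}
\left\{\begin{aligned}
u_t-\Delta u&=|\nabla u|^p &&\text{in }\Omega,\ t>0,\\
u&=0 &&\text{on }\partial\Omega,\ t>0,\\
u(\cdot,0)&=u_0 &&\text{in }\Omega,
\end{aligned}\right.
\end{equation}
with $u_0\in X_+:=\{v\in C^1(\overline\Omega);\ v\ge0,\ v|_{\partial\Omega}=0\}$. It has a unique maximal classical solution $u\in C^{2,1}(\overline\Omega\times(0,T))\cap C^{1,0}(\overline\Omega\times[0,T))$, where $T=T(u_0)$, and $0\le u\le\|u_0\|_\infty$. If $T<\infty$, then $\|\nabla u(t)\|_\infty\to\infty$ as $t\to T$; see \cite{Fr,QS}. This is called gradient blow-up (GBU).

Write $\delta$ for the distance to $\partial\Omega$. When $T<\infty$, the Bernstein-type estimate of Souplet and Zhang \cite[Theorem~3.2]{SZ} gives
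\begin{equation}\label{bern}
|\nabla u|\le C\delta^{-1/(p-1)}\quad\text{in }\Omega\times[0,T),
\end{equation}
with $C=C(p,\Omega,u_0)$. The set of GBU points,
\[
GBUS(u_0)=\Bigl\{P_0\in\overline\Omega;\ \limsup_{t\to T,\ P\to P_0}|\nabla u(P,t)|=\infty\Bigr\},
\]
is therefore a nonempty subset of $\partial\Omega$.

Li and Souplet \cite{LS} showed that this set can be a single point in disks and in symmetric, locally flat domains; see \cite{AS17} for nonlinear diffusion. Esteve \cite{E} treated boundaries of non-constant curvature, and his is the only proof we know in that setting. Our purpose is to give a much simpler one. We begin with the two model cases of \cite{E}.

\begin{theorem}\label{ellipse}
Let $p>2$ and let $\Omega$ be an ellipse. There is $u_0\in X_+$ such that $T(u_0)<\infty$ and $GBUS(u_0)$ is a single point, at which the curvature of $\partial\Omega$ is minimal.
\end{theorem}

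The second case concerns domains with the following properties.
\begin{enumerate}
\item[(a)] $\Omega$ is symmetric about the $y$-axis, and its horizontal sections are intervals.
\item[(b)] The origin lies on $\partial\Omega$, and $\Omega\subset\{y>0\}$.
\item[(c)] Near the origin, the radius of curvature $R\in(0,\infty]$ of $\partial\Omega$ is nonincreasing in $x>0$, and $\overline\Omega\subset\{y<R(0)\}$.
\item[(d)] For each point of $\partial\Omega\cap\{x>0\}$ near the origin, reflection in the normal line at that point maps the part of $\Omega$ on the right of the line into $\Omega$.
\end{enumerate}

\begin{theorem}\label{thin}
Let $p>2$ and assume {\rm(a)--(d)}. There is $u_0\in X_+$ such that $T(u_0)<\infty$ and $GBUS(u_0)=\{(0,0)\}$.
\end{theorem}

Both statements follow from the general results of the next section. Apart from well-posedness and \eqref{bern}, we use only maximum principles and standard linear estimates.

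\section{General results}

\begin{notation}\label{not1}
The domain $\Omega$ is symmetric about the $y$-axis, and $\nu=(\nu_x,\nu_y)$ is its outer unit normal. The map $\gamma:[-s_0,s_0]\to\partial\Omega$ parametrizes an arc by length, with $\gamma(0)=(0,0)$. We write
\[
\tau=\gamma'=(\cos\theta,\sin\theta),\qquad N=(-\sin\theta,\cos\theta),\qquad K=\theta',
\]
and we assume that $\theta(0)=0$ and that $N$ points into $\Omega$. Thus $K$ is the curvature, and $R=1/K$. The boundary-fitted coordinates $(r,s)$ are given by
\[
\Phi(r,s)=\gamma(s)+rN(s).
\]
We set $Q=\{(r,s);\ r\ge0,\ 0\le s\le s_0,\ rK(s)<1\}$ and $D=\Phi(Q)$.
\end{notation}

The local assumptions on the boundary are
\begin{gather}
K(0)\ge0,\qquad K'\ge0\ \text{ on }[0,s_0],\label{K}\\
0<\theta<\pi/2\ \text{ on }(0,s_0).\label{theta}
\end{gather}
The second one says that both components of $\gamma'$ are positive.

\begin{proposition}\label{coord}
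Under \eqref{K} and \eqref{theta}, the map $\Phi:Q\to D$ is a diffeomorphism, and $x>0$ on $D\cap\{s>0\}$.
\end{proposition}

We may therefore regard functions on $D$ as functions of $(r,s)$, and we write $u(r,s,t)$, $u_r$, $u_s$ accordingly. The core of the matter is the following criterion.

\begin{theorem}\label{local}
Let $p>2$. In the setting of Notation~\ref{not1}, assume either \eqref{K}--\eqref{theta} or $K\equiv0$. Let $u_0\in X_+$ be even in $x$, with $T=T(u_0)<\infty$ and $GBUS(u_0)\subset\gamma((-s_0,s_0))$. Suppose that, for some $t_0\in(0,T)$ and $r_0\in(0,R(s_0))$,
\begin{equation}\label{mono}
u_x\le0,\quad u_s\le0\qquad\text{in }\bigl[\Omega\cap\Phi\bigl((0,r_0)\times(0,s_0)\bigr)\bigr]\times(t_0,T).
\end{equation}
Then $GBUS(u_0)=\{(0,0)\}$.
\end{theorem}

This contains \cite[Theorem~2.3]{E}, which asks for strict inequalities in \eqref{mono} and for $GBUS(u_0)\subset\gamma((-s_0/2,s_0/2))$. To produce solutions that satisfy \eqref{mono}, one needs global conditions on $\Omega$.

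\begin{notation}\label{not2}
Let $\Lambda_s$ be the normal line $\gamma(s)+\R N(s)$, let $\cT_s$ be the reflection in $\Lambda_s$, and let $\Omega_s=\{P\in\Omega;\ (P-\gamma(s))\cdot\tau(s)>0\}$. For a given $y_0\in(0,\infty]$, put
\[
\omega_0=\Omega\cap D\cap\{y<y_0\},\qquad \Omega^+=\Omega\cap\{y>y_0\},
\]
and let $\cT_+$ be the reflection in $\{y=y_0\}$. Conditions on $\Omega^+$ are void if $y_0=\infty$.
\end{notation}

The global conditions are
\begin{gather}
\overline{\omega_0}\subset D,\label{G1}\\
\nu_x\ge0\ \text{ on }\partial\Omega\cap\{x>0\},\label{G2}\\
\nu_y\ge0\ \text{ on }\partial\Omega\cap\partial\omega_0\cap\{r>0\},\label{G3}\\
\cT_{s_0}(\Omega_{s_0})\subset\Omega,\label{G4}\\
\cT_+(\Omega^+)\subset\Omega.\label{G5}
\end{gather}
The main theorem is \cite[Theorem~2.5]{E}.

\begin{theorem}\label{main}
Let $p>2$. In the setting of Notations~\ref{not1} and~\ref{not2}, assume \eqref{K}, \eqref{theta} and \eqref{G1}--\eqref{G5}.

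{\rm(i)} There is $u_0\in X_+$, even in $x$, such that $T(u_0)<\infty$ and
\begin{gather}
u_{0,x}\le0\ \text{ in }\Omega\cap\{x>0\},\qquad u_{0,s}\le0\ \text{ in }\omega_0,\label{I1}\\
u_0\le u_0\circ\cT_{s_0}\ \text{ in }\Omega_{s_0},\qquad u_0\le u_0\circ\cT_+\ \text{ in }\Omega^+,\label{I2}\\
GBUS(u_0)\subset\gamma((-s_0/2,s_0/2)).\label{I3}
\end{gather}

{\rm(ii)} Every $u_0$ with these properties satisfies $GBUS(u_0)=\{(0,0)\}$.
\end{theorem}

\begin{remark}[The method]
Let $k=(p-2)/(p-1)$, and let
\begin{equation}\label{U}
U(r)=k^{-1}(p-1)^{-1/(p-1)}r^k,\qquad\text{so that}\quad U''=-(U')^p,\quad U'(0^+)=\infty,
\end{equation}
be the singular steady state in one dimension. Following \cite{LS}, the proof of Theorem~\ref{local} in \cite{E} aims at $u\le Cr^{k'}$ with an exponent $k'>k$. This calls for two auxiliary functions containing $r^{-\alpha}u^q$, long computations of their equations, and a corner lemma.

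We improve the constant instead of the exponent. For $s>0$ and small $r$, the proof has three parts.
\begin{enumerate}
\item For every $\lambda>1$, one has $u\le\lambda U(r)$.
\item For some $c>0$, one has $-u_s\ge cu$. Hence $u\le\mu U(r)$ with $\mu<1$ a little further along the boundary.
\item A bound $u\le\mu U(r)$ with $\mu<1$ excludes GBU.
\end{enumerate}
Parts (1) and (3) come from the same barrier, used at a fixed time. Part (2) holds because $u$ is a subsolution of its own linearized equation, with a margin $(p-1)|\nabla u|^p$ that absorbs every term due to curvature or to cutting off.
\end{remark}

\begin{remark}[Sources]
The coordinates, the equation for the tangential derivative, the reflection argument in Section~\ref{s6} and the choice of initial data follow \cite{E}, which builds on \cite{LS}. We reprove what we need. Comparing a derivative of $u$ with a function of $u$ is the method of Friedman and McLeod \cite{FM}; for GBU it is used in \cite{GH,LS,AS20}.

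The role of the constant in \eqref{U} is known. Porretta and Souplet \cite{PS} obtained sharp normal estimates in the symmetric flat case, and barriers built from translates of $U$ are familiar in this subject. Filippucci, Pucci and Souplet \cite[Theorems~1.2 and~1.4]{FPS} derived from a Liouville theorem general results that are stronger than (1) and (3). They also played these results against a strict ordering of two solutions \cite[Theorem~1.5]{FPS}, which is the closest precedent for our argument. None of these results is used below. What we add is the reduction to the linear inequality (2), its proof, and a direct proof of the forms of (1) and (3) that it requires.
\end{remark}

Sections~\ref{s3} and~\ref{s4} contain the preliminaries. Theorem~\ref{local} is proved in Section~\ref{s5}, Theorem~\ref{main} in Section~\ref{s6}, and Theorems~\ref{ellipse} and~\ref{thin} in Section~\ref{s7}.

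\section{Preliminary results I: boundary-fitted coordinates}\label{s3}

Put $g=1-rK(s)$ and $\kappa=K/g$. Since $\Phi_r=N$ and $\Phi_s=g\tau$, we have
\begin{equation}\label{chord}
\Phi(r,s')-\Phi(r,s)=\int_s^{s'}(1-rK(\sigma))\,\tau(\sigma)\,d\sigma .
\end{equation}
Under \eqref{theta}, moreover, $\tau(\sigma)\cdot\tau(s)>0$ for $\sigma\in(0,s_0)$ and $s\in[0,s_0]$.

\begin{proof}[Proof of Proposition~\ref{coord}]
Let $Q^*$ be the closed set defined like $Q$, but with $rK(s)\le1$. Suppose that two distinct points $(r,s)$, $(r',s')$ of $Q^*$ have the same image. Then $s\neq s'$, say $s<s'$, and
\[
\Phi(r',s')-\Phi(r',s)=(r-r')N(s).
\]
Take the scalar product with $\tau(s)$ and use \eqref{chord}. As $K$ is nondecreasing, the integrand is nonnegative, so $r'K\equiv1$ on $[s,s']$. Then \eqref{chord} gives $r=r'$, and neither point is in $Q$.

Thus each point of $D$ has only one preimage in $Q^*$. Since $\Phi$ is proper on $Q^*$, its inverse is continuous on $D$. The inverse is smooth because $\det(\Phi_s,\Phi_r)=g>0$. The last assertion follows from \eqref{chord} with $s=0$.
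\end{proof}

We fix $\bar r>0$ so small that the collar $\Phi((0,\bar r]\times[0,s_0])$ lies in $\Omega$, with $r=\delta$ and $g\ge1/2$ there. In the collar, the functions $r$ and $s$ have bounded first and second derivatives with respect to $(x,y)$.

The linearization of the equation at $u$ is the operator
\[
\cL=\partial_t-\Delta-p|\nabla u|^{p-2}\nabla u\cdot\nabla .
\]
By interior regularity, $\nabla u\in C^{2,1}(\Omega\times(0,T))$, and
\begin{equation}\label{Lu}
\cL u_x=\cL u_y=0,\qquad \cL u=-(p-1)|\nabla u|^p .
\end{equation}

\begin{lemma}\label{weq}
Assume \eqref{K}--\eqref{theta}, and let $w=-\tau\cdot\nabla u=-u_s/g$. At every point of $(\Omega\cap D\cap\{0<s<s_0\})\times(0,T)$ where $u_x\le0$, we have
\begin{equation}\label{Pw}
\cP w:=\cL w+2\kappa w_r+aw\ge0,\qquad a:=p\kappa|\nabla u|^{p-2}u_r-\kappa^2+\frac{K'}{g^3}\cot\theta .
\end{equation}
If instead $K\equiv0$, this holds with $a=0$.
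\end{lemma}

\begin{proof}
If $K\equiv0$, then $w=-u_x$ and we use \eqref{Lu}. Otherwise, regard $\theta$ as a function on $D$. Then $\nabla\theta=\kappa\tau$ and $\partial_j\tau=(\partial_j\theta)N$. Hence $\operatorname{div}\tau=0$ and $\Delta\theta=\kappa_s/g=K'/g^3$. It follows that
\[
\cL\tau=\kappa^2\tau+(\cL\theta)N,\qquad \cL\theta=-K'/g^3+p\kappa|\nabla u|^{p-2}w .
\]
Also $w_r=-D^2u(\tau,N)$, because $\tau$ does not depend on $r$. The product rule and $\cL\nabla u=0$ now give
\[
\cL w=-\nabla u\cdot\cL\tau+2\kappa D^2u(\tau,N)
=\bigl(\kappa^2-p\kappa|\nabla u|^{p-2}u_r\bigr)w-2\kappa w_r+\frac{K'}{g^3}u_r .
\]
Finally, $u_x=-w\cos\theta-u_r\sin\theta\le0$ means that $u_r\ge-w\cot\theta$, and $K'\ge0$.
\end{proof}

\section{Preliminary results II: barriers, nondegeneracy and localization}\label{s4}

Suppose that $T<\infty$. Comparing $u$ with its time translates, to which constants may be added, we obtain the usual bound
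\begin{equation}\label{ut}
\bigl|\Delta u+|\nabla u|^p\bigr|=|u_t|\le M:=\|u_t(T/2)\|_\infty\quad\text{in }\Omega\times[T/2,T).
\end{equation}
It allows us to prove the next two lemmas at each fixed time.

\begin{lemma}\label{barrier}
Let $T<\infty$ and $I=[\sigma-\ell,\sigma+\ell]\subset[0,s_0]$, with $\ell>0$.

{\rm(i)} For every $\lambda>1$ there is $\rho_0>0$ such that
\[
\min_{s\in I}u(\rho,s,t)\le\lambda U(\rho)\qquad\text{for }0<\rho\le\rho_0,\ \ T/2\le t<T.
\]

{\rm(ii)} Suppose that $u\le\mu U(r)$ on $[0,\rho_1]\times I\times[t_1,T)$, where $0<\mu<1$, $0<\rho_1\le\bar r$ and $T/2\le t_1<T$. Then there are $C,\rho>0$ such that $u(r,\sigma,t)\le Cr$ for $0\le r\le\rho$ and $t_1\le t<T$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$ with $\lambda\ne1$. For $0\le\eps\le\rho\le\bar r$, consider on the box $B=[0,\rho]\times I$ the function
\[
V=\lambda\bigl[U(r+\eps)-U(\eps)\bigr]\pm(s-\sigma)^2 .
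\]
Inside $B$, put $m=U'(r+\eps)$. Then $m\ge U'(2\rho)$, which is large when $\rho$ is small. Since $|\nabla r|=1$ and $U''=-(U')^p$,
\[
\Delta V+|\nabla V|^p=(\lambda^p-\lambda)m^p+O(m^{p-1}),
\]
uniformly in $\eps$ and $\rho$. So for all small $\rho$ we have $\lambda U(\rho)\le\ell^2$, and $\Delta V+|\nabla V|^p$ is greater than $M$ if $\lambda>1$ and less than $-M$ if $\lambda<1$. By \eqref{ut}, for $t\in[T/2,T)$ the function $u(\cdot,t)-V$ has no interior minimum in $B$ if $\lambda>1$, and no interior maximum if $\lambda<1$.

(i) Take $\eps=0$ and the minus sign. As $u(\cdot,t)$ is Lipschitz and $U(r)/r\to\infty$ when $r\to0$, the minimum of $u(\cdot,t)-V$ over $B$ is negative. It is not attained where $r=0$ or $s\in\partial I$, since $V\le0$ there. So it is attained at a point $(\rho,s)$, where $u<V\le\lambda U(\rho)$.

(ii) Take $\lambda\in(\mu,1)$ and the plus sign, and fix a small $\rho\le\rho_1$. Then choose $\eps\in(0,\rho]$ so small that $\lambda[U(\rho+\eps)-U(\eps)]\ge\mu U(\rho)$. For $t\in[t_1,T)$ we have $u\le V$ where $r=0$ or $r=\rho$, and $u\le\lambda U(\rho)\le\ell^2\le V$ where $s\in\partial I$. Hence $u\le V$ in $B$. By concavity, $u(r,\sigma,t)\le U'(\eps)\,r$.
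\end{proof}

\begin{lemma}\label{lip}
Let $T<\infty$ and $P_0\in\partial\Omega$. If $u\le C\delta$ in a neighborhood of $P_0$ in $\Omega$, for all $t$ close to $T$, then $P_0\notin GBUS(u_0)$.
\end{lemma}

\begin{proof}
Let $P\in\Omega$ be close to $P_0$, let $t$ be close to $T$, and put $d=\delta(P)/2$. In the unit disk, the function $v(Y)=d^{-1}u(P+dY,t)$ satisfies $0\le v\le3C$ and
\[
\Delta v+\bigl(d|\nabla u|^{p-2}\nabla u\bigr)\cdot\nabla v=d\,u_t .
\]
By \eqref{bern} and \eqref{ut}, the drift and the right-hand side are bounded independently of $P$ and $t$. The interior $W^{2,3}$ estimate \cite[Theorem~9.11]{GT} and the Sobolev embedding then bound $|\nabla v(0)|=|\nabla u(P,t)|$ uniformly.
\end{proof}

The last lemma provides the initial data. Let $P_\eps=(0,\eps)$.

\begin{lemma}\label{data}
In the setting of Notation~\ref{not1}, there is a smooth nonincreasing function $\phi\ge0$, constant near $0$ and vanishing on $[1/2,\infty)$, with the following property. For all small $\eps>0$, the function
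\[
u_0(P)=\eps^k\phi\bigl(|P-P_\eps|/\eps\bigr)
\]
belongs to $X_+$, and it satisfies $T(u_0)<\infty$ and \eqref{I3}.
\end{lemma}

\begin{proof}
\emph{Step 1: Blow-up.} Let $v$ solve \eqref{HJ} in the unit disk with initial data $\phi(|\cdot|)$. We recall the classical reason why $v$ is not global when $\phi$ is large (cf.\ \cite[Section~40]{QS}). Let $\varphi>0$ be a first Dirichlet eigenfunction, with eigenvalue $\lambda_1$, and let $f(t)=\int v\varphi$. Since $p>2$, we have $\int\varphi^{-1/(p-1)}<\infty$. The H\"older and Poincar\'e inequalities give
\[
f'+\lambda_1f=\int|\nabla v|^p\varphi\ge c\Bigl(\int|\nabla v|\Bigr)^p\ge c'f^p .
\]
So $v$ has a finite existence time if $f(0)$ is large. We fix $\phi$ accordingly.

For small $\eps$, the disk $B_\eps(P_\eps)$ lies in $\Omega$ and touches $\partial\Omega$ at the origin. In this disk, $v_\eps(P,t)=\eps^kv((P-P_\eps)/\eps,t/\eps^2)$ solves \eqref{HJ} with initial data $u_0$, up to a finite time $T_\eps$. Suppose that $T(u_0)>T_\eps$. By comparison, $0\le v_\eps\le u$, so $\nabla v_\eps$ stays bounded at the origin. By radial symmetry it stays bounded on the whole circle. By \eqref{Lu} for $v_\eps$ and the maximum principle, it stays bounded in the disk, which is a contradiction.

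\emph{Step 2: Localization.} Take a smooth $\chi\ge0$ on $\partial\Omega$ with $\chi(0,0)=1$ and $\operatorname{supp}\chi\subset\gamma((-s_0/2,s_0/2))$. Let $\Psi\ge0$ solve $-\Delta\Psi=1$ in $\Omega$, with $\Psi=\chi$ on $\partial\Omega$. Fix $c>0$ with $c^{p-1}\|\nabla\Psi\|_\infty^p\le1$, so that $c\Psi$ is a supersolution. As $\eps\to0$, we have $\|u_0\|_\infty\to0$ and the support of $u_0$ shrinks to the origin. Hence $u_0\le c\Psi$ for small $\eps$, and then $u\le c\Psi$. Near any boundary point outside $\operatorname{supp}\chi$ we have $\Psi\le C\delta$, and Lemma~\ref{lip} applies.
\end{proof}

\section{Proof of Theorem \ref{local}}\label{s5}

We may assume that $r_0\le\bar r$ and $t_0\ge T/2$. Let $\omega=\Phi((0,r_0)\times(0,s_0))$. By \eqref{bern} and interior parabolic estimates, $u$ and $\nabla u$ extend to functions in $C^{2,1}(\Omega\times(0,T])$. By \eqref{mono} and Lemma~\ref{weq},
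\begin{equation}\label{super}
w\ge0,\quad\cP w\ge0\qquad\text{in }\omega\times(t_0,T],
\end{equation}
and the coefficients of $\cP$ are locally bounded in this set.

\subsection{An auxiliary inequality}

\begin{lemma}\label{key}
Suppose that $w>0$ in $\omega\times(t_1,T]$ for some $t_1\in(t_0,T)$. For every compact interval $I\subset(0,s_0)$ there are $c,\rho>0$ and $t_3\in(t_1,T)$ such that
\[
-u_s\ge cu\qquad\text{on }[0,\rho]\times I\times[t_3,T).
\]
\end{lemma}

\begin{proof}
Choose a compact interval $J\subset(0,s_0)$ whose interior contains $I$, and times $t_1<t_2<t_3<T$. Let $\psi(s,t)\ge0$ be a smooth function on $J\times[t_2,T]$ that vanishes on $I\times[t_3,T]$ and equals $\|u_0\|_\infty+1$ where $s\in\partial J$ or $t=t_2$. For $0<\rho<\min(1,r_0)$, define
\[
z=u+\frac{r^2}{\rho}-\psi\qquad\text{on }\Sigma=[0,\rho]\times J\times[t_2,T).
\]
In what follows, $C$ does not depend on $\rho$. On $\Sigma$ we have
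\[
|z|+|\nabla(z-u)|\le C,\qquad(\partial_t-\Delta)(z-u)\le C-\frac2\rho,\qquad|a|\le C(1+|\nabla u|^{p-1}),
\]
the last bound because $J$ stays away from $s=0$. Together with the formula for $\cL u$ in \eqref{Lu}, this gives
\[
\cP z\le-(p-1)|\nabla u|^p+C\bigl(1+|\nabla u|^{p-1}\bigr)-\frac2\rho .
\]
The sum of the first two terms is bounded above, whatever the value of $|\nabla u|$. So we can fix $\rho$ such that $\cP z\le0$ inside $\Sigma$.

Where $r=0$, $s\in\partial J$ or $t=t_2$, we have $z\le0\le w$. On the compact set $\{\rho\}\times J\times[t_2,T]$, the function $w$ has a positive minimum. Hence there is $c>0$ such that $w\ge2cz$ on the parabolic boundary of $\Sigma$. For each $T'<T$, the coefficients of $\cP$ are bounded on $\Sigma\cap\{t\le T'\}$. The maximum principle and \eqref{super} yield $w\ge2cz$ in $\Sigma$. Where $\psi=0$, we obtain $-u_s=gw\ge w/2\ge cu$.
\end{proof}

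\subsection{Proof of Theorem \ref{local}}

\emph{Step 1: Reduction.} It is enough to show, for each $\sigma\in(0,s_0)$, that
\begin{equation}\label{goal}
u(r,\sigma,t)\le Cr\quad\text{for all small $r$ and all $t$ close to $T$.}
\end{equation}
Indeed, since $u_s\le0$, the same bound then holds for all $s\in[\sigma,s_0]$. By Lemma~\ref{lip}, no point $\gamma(s)$ with $0<s<s_0$ is a GBU point. As $u$ is even in $x$, the same is true for $-s_0<s<0$. The nonempty set $GBUS(u_0)$ is then reduced to the origin.

If $w\equiv0$ in $\omega\times(t_0,T)$, then $u(r,\sigma,t)=u(r,s_0,t)$, and \eqref{goal} holds because $\gamma(s_0)$ is not a GBU point. Otherwise, \eqref{super} and the strong maximum principle give $w>0$ in $\omega\times(t_1,T]$ for some $t_1\in(t_0,T)$.

\emph{Step 2: Conclusion.} Let $\ell=\min(\sigma/4,s_0-\sigma)$. Apply Lemma~\ref{key} on $[\sigma-2\ell,\sigma-\ell]$, which gives a constant $c>0$. Then apply Lemma~\ref{barrier}(i) on $I'=[\sigma-3\ell,\sigma-2\ell]$, with $\lambda=e^{c\ell/2}$. For $|s-\sigma|\le\ell$, small $r$ and $t$ close to $T$, we get, using $u_s\le0$,
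\[
u(r,s,t)\le u(r,\sigma-\ell,t)\le e^{-c\ell}u(r,\sigma-2\ell,t)=e^{-c\ell}\min_{I'}u(r,\cdot,t)\le e^{-c\ell/2}\,U(r).
\]
Now Lemma~\ref{barrier}(ii) gives \eqref{goal}.\qed

\section{Proof of Theorem \ref{main}}\label{s6}

(i) Take $u_0$ from Lemma~\ref{data}, with $\eps<y_0$ and $\eps K(s_0)<1$. It is a nonincreasing function of the distance to $P_\eps$. So it is even in $x$, and $u_{0,x}\le0$ for $x>0$. Since $P_\eps=\Phi(\eps,0)$, formula \eqref{chord} shows that, for $P\in\Lambda_s$ and $0\le s\le s_0$,
\[
(P-P_\eps)\cdot\tau(s)=\int_0^s(1-\eps K(\sigma))\,\tau(\sigma)\cdot\tau(s)\,d\sigma\ge0 .
\]
This gives $u_{0,s}\le0$ in $\omega_0$. It also shows that $\cT_{s_0}$ does not increase the distance from a point of $\Omega_{s_0}$ to $P_\eps$. The same is true of $\cT_+$ on $\Omega^+$, and \eqref{I2} follows.

\smallskip
(ii) We check the hypotheses of Theorem~\ref{local}, with $s_0/2$ in place of $s_0$. Note that $\nabla u=u_\nu\nu$ on $\partial\Omega$, with $u_\nu\le0$.

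\emph{Step 1: The sign of $u_x$.} We have $u_x=0$ on $\{x=0\}$ by symmetry, and $u_x\le0$ on $\partial\Omega\cap\{x>0\}$ by \eqref{G2}. Since $\cL u_x=0$ and $u_{0,x}\le0$ for $x>0$, the maximum principle gives
\begin{equation}\label{ux}
u_x\le0\quad\text{in }(\Omega\cap\{x>0\})\times[0,T).
\end{equation}

\emph{Step 2: Reflections.} By \eqref{G4}, the function $u\circ\cT_{s_0}$ solves the equation in $\Omega_{s_0}$. It dominates $u$ on $\partial\Omega_{s_0}$ and, by \eqref{I2}, at $t=0$. So it dominates $u$ in $\Omega_{s_0}$, with equality on $\Lambda_{s_0}$. The same argument applies in $\Omega^+$, by \eqref{G5}. Therefore
\begin{equation}\label{refl}
\tau(s_0)\cdot\nabla u\le0\ \text{ on }\Omega\cap\Lambda_{s_0},\qquad u_y\le0\ \text{ on }\Omega\cap\{y=y_0\}.
\end{equation}

\emph{Step 3: The sign of $u_s$.} Consider the open set $\omega_1=\omega_0\cap\{0<s<s_0\}$. By \eqref{G1} and Proposition~\ref{coord}, the function $w=-u_x\cos\theta-u_y\sin\theta$ is continuous on $\overline{\omega_1}\times[0,T)$, and $g$ has a positive minimum on $\overline{\omega_1}$. Each point of $\partial\omega_1$ is of one of the following types, and $w\ge0$ in every case.
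\begin{itemize}
\item If $r=0$ or $s=0$, then $w=0$.
\item On $\partial\Omega\cap\{r>0,\ s>0\}$, we have $w=-u_\nu\,\nu\cdot\tau\ge0$, by \eqref{G2} and \eqref{G3}.
\item On $\Omega\cap\{s=s_0\}$, use \eqref{refl}.
\item On $\Omega\cap\{y=y_0,\ s>0\}$, use \eqref{ux} and \eqref{refl}.
\end{itemize}
Also $w\ge0$ at $t=0$, by \eqref{I1}. By \eqref{ux} and Lemma~\ref{weq}, $\cP w\ge0$ in $\omega_1\times(0,T)$. For $t\le T'<T$ the coefficient $a$ is bounded below, since its last term is nonnegative. The maximum principle gives $w\ge0$, that is, $u_s\le0$ in $\omega_1\times(0,T)$.

\emph{Step 4: Conclusion.} The arc $\gamma([0,s_0))$ lies in $\{y<y_0\}$. Otherwise it would meet the line $y=y_0$ at a point where the inner normal has a positive vertical component. Points just above it would belong to $\Omega^+$ and their mirror images would lie outside $\Omega$, contrary to \eqref{G5}. Hence $\Phi((0,r_0)\times(0,s_0/2))\subset\omega_1$ for small $r_0$. In view of \eqref{I3} and Steps 1 and 3, Theorem~\ref{local} applies.\qed

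\section{Proof of Theorems \ref{ellipse} and \ref{thin}}\label{s7}

\begin{proof}[Proof of Theorem~\ref{ellipse}]
Write $\Omega=\{q<1\}$, where $q=x^2/A^2+(y-B)^2/B^2$ and $A\ge B>0$. The curvature is minimal at the origin. Conditions \eqref{K}, \eqref{theta} and \eqref{G2} hold for small $s_0$.

Suppose first that $A>B$. We take $y_0=B$, so that \eqref{G5} holds. The normal $\Lambda_0$ meets the line $y=B$ inside $\Omega$, at distance $B<A^2/B=R(0)$ from the origin. If $s_0$ is small, each $\Lambda_s$ with $0\le s\le s_0$ therefore meets this line inside $\Omega$, at distance less than $R(s)$ from $\gamma(s)$. This gives \eqref{G1}, and by convexity the set in \eqref{G3} is empty. Next, let $P_\pm=\gamma\pm\xi\tau+\eta N$, with $\gamma,\tau,N,\theta$ evaluated at $s_0$. If $P_+\in\Omega_{s_0}$, then $\xi>0$ and, by convexity, $\eta>0$. Since $\nabla q(\gamma)\cdot\tau=0$,
\[
q(P_+)-q(P_-)=4\xi\eta\,(B^{-2}-A^{-2})\sin\theta\cos\theta>0 .
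\]
So $P_-\in\Omega$, which is \eqref{G4}. Theorem~\ref{main} applies.

If $A=B$, take $u_0$ from Lemma~\ref{data}, with $\eps<B$. Step 1 of Section~\ref{s6} gives \eqref{ux}. By rotation invariance, the angular derivative $v=(B-y)u_x+xu_y=Bu_s$ satisfies $\cL v=0$. It vanishes on the boundary of the half-disk $\Omega\cap\{x>0\}$. It is nonpositive there at $t=0$, because $(B-y,x)\cdot(x,y-\eps)=(B-\eps)x\ge0$. Hence $u_s\le0$ in the half-disk, and Theorem~\ref{local} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thin}]
By (a), the horizontal segment from any boundary point to the $y$-axis lies in $\overline\Omega$, which gives \eqref{G2}. Let $h=\max_{\overline\Omega}y$. By (a), (b) and connectedness, $\Omega\cap\{x=0\}=\{0\}\times(0,h)$, and $\nu=(0,1)$ at $(0,h)$. By (b) and (c), condition \eqref{K} holds for small $s_0$.

If $K\equiv0$ near $s=0$, take $u_0$ from Lemma~\ref{data}. Step 1 of Section~\ref{s6} gives $u_s=u_x\le0$ in the collar, and Theorem~\ref{local} applies.

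Otherwise $K>0$ on $(0,s_0]$, and \eqref{theta} holds for small $s_0$. So does \eqref{G4}, by (d). We take $y_0=\infty$. If $\Phi(r,s)\in\Omega$ with $0\le s\le s_0$, then $r\le r_*:=h/\cos\theta(s_0)$. Since $h<R(0)$, we have $r_*<R(s_0)$ for small $s_0$. Thus
\[
\overline{\omega_0}\subset\Phi([0,r_*]\times[0,s_0])\subset D,
\]
which is \eqref{G1}. As $s_0\to0$, the middle set shrinks to the segment $\{0\}\times[0,h]$. Its points on $\partial\Omega$ with $r>0$ satisfy $r>\bar r$, where $\bar r$ can be kept fixed, so they tend to $(0,h)$. Hence \eqref{G3} holds for small $s_0$, and Theorem~\ref{main} applies.
\end{proof}

\end{document}
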